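# Unstable conditionals determine the equilibrium state: a proof by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the rigidity theorem of Carrasco and Rodriguez-Hertz for topologically mixing metric Anosov flows. The probabilities with the prescribed unstable conditionals form a compact convex set. An extreme point can be computed, up to a small error, from a single unstable plaque, so there is only one. We also construct the leaf measures directly. We use no symbolic dynamics, no transfer operator, and no mixing or product structure of the equilibrium state.

## 1. Introduction

Let $(f_t)$ be a topologically mixing metric Anosov flow on a compact metric space $M$, with strong unstable leaves $W^u(x)$. Let $\varphi$ be Hölder, and put $S_t(x)=\int_0^t\varphi(f_sx)\,ds$.

Given a Borel probability $m$, a countably generated Borel partition $\xi$ is *adapted* if $f_1\xi$ is coarser than $\xi$ and, for $m$-a.e. $x$, the atom $\xi(x)$ is a relatively compact neighbourhood of $x$ in $W^u(x)$. Given measures $\nu_x$ on $W^u(x)$, we say that $m$ *has unstable conditionals $\nu$* if, for every adapted $\xi$,

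$$m_x^\xi=\frac{\nu_x|_{\xi(x)}}{\nu_x(\xi(x))}\qquad\text{for $m$-a.e. }x. \tag{1}$$

**Theorem.** *There are fully supported Radon measures $\nu_x$ on $W^u(x)$, defined for every $x\in M$, with the following properties.*

*(a) A Borel probability, invariant or not, has unstable conditionals $\nu$ if and only if it is the equilibrium state $\mu$ of $\varphi$.*

*(b) If $m$ satisfies (1) for just one adapted partition, then $f_{t*}m\to\mu$ as $t\to\infty$. In particular, $m=\mu$ if $m$ is invariant.*

Part (a) is the Main Theorem of [CR], together with its converse.

**The quantifier on $\xi$.** The statement in [CR] mentions one partition. However, that paper treats (1) as independent of the partition, and its proof uses (1) on arbitrarily coarse partitions. The partition-independent reading in (a) is necessary. If $X$ is a Borel union of atoms of $\xi$ with $0<\mu(X)<1$, then $\mu(\cdot\mid X)\ne\mu$ has the same conditionals on $\xi$ as $\mu$. Part (b) says what one partition does imply.

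### Previous proofs

For $\varphi=0$, the corresponding unique ergodicity theorem was proved by Bowen and Marcus [BM] using symbolic dynamics. For $\varphi=0$ and one-dimensional leaves, Marcus [Mc] and, more briefly, Coudène [C2] used equicontinuity of leaf averages. Babillot and Ledrappier [BL] proved the transverse-measure version for Hölder potentials by coding. The proof in [CR] uses coding, the Ruelle–Perron–Frobenius theorem, Haydn's leaf measures [H], and a convergence theorem for averaging operators.

The shortest route I know for general potentials deduces equidistribution of leaves from the product structure and measure-theoretic mixing of the equilibrium state. See [R, S, PPS] for geodesic flows. That route requires those two substantial theorems first. I have not been able to search the recent literature, so my comparison is with these proofs.

### What is new

The contribution is the proof. The asymptotic independence usually obtained from mixing holds automatically for any *extreme* measure with the given conditionals, even a non-invariant one. This reduces rigidity to the short argument of §3. Equidistribution of leaves and mixing of $\mu$ become consequences. Sections 4–6 prove the supporting facts directly, so none of the machinery above is imported.

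Several ideas are borrowed. That extremality implies asymptotic independence is familiar from statistical mechanics [LR]. Weak limits of $\psi\circ f_{-t}$ appear in [C1], and comparison of nearby plaques in [Mc]. Section 4 uses Patterson's method [Pa] to construct measures of Margulis–Haydn type [Mg, H]. Section 6 uses the partition construction of [LS].

Besides basic measure theory and functional analysis, we use two classical facts.

* **The variational inequality** [W, Theorem 9.10]. Every invariant probability $m$ satisfies
$$h_m(f_1)+\int\varphi\,dm\le P_{\rm top}:=\lim_{\varepsilon\to0}\limsup_{t\to\infty}\frac1t\log\sup_E\sum_{x\in E}e^{S_t(x)},$$
where $E$ ranges over $(t,\varepsilon)$-separated sets.
* **Uniqueness of the equilibrium state** of a Hölder potential for such a flow [BR, F, Po]. The statement in [CR] presupposes this. We use it only to replace "an equilibrium state" by "the equilibrium state".

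## 2. Setting

The leaf $W^u(x)=\{y:d(f_{-t}x,f_{-t}y)\to0\text{ as }t\to\infty\}$ carries the metric
$$d^u(y,z)=\sup_{t\ge0}d(f_{-t}y,f_{-t}z),$$
with closed balls $W^u_r(y)$. Reversing time defines $W^s$, $d^s$ and $W^s_r$. The metric Anosov property means that, for some $r_0,\delta_0,C>0$ and $\lambda\in(0,1)$:

* **(A1)** For $t\ge0$, we have $d(f_{-t}x,f_{-t}y)\le C\lambda^t$ if $y\in W^u_{r_0}(x)$, and $d(f_tx,f_ty)\le C\lambda^t$ if $y\in W^s_{r_0}(x)$.
* **(A2)** If $d(x,z)\le\delta_0$, exactly one pair $(y,\tau)\in W^u_{r_0}(x)\times[-r_0,r_0]$ satisfies $y\in W^s_{r_0}(f_\tau z)$. We write $y=[x,z]$ and $\tau=\tau(x,z)$.

These are the contraction and transversality axioms of [CR] in the usual bracket notation (cf. [Po]). After adjusting constants, they also hold for the reversed flow.

By (A1), the relations $y\in W^{u}_{r_0}(x)$ and $y\in W^{s}_{r_0}(x)$ are closed, and $d^u$, $d^s$ are continuous on them. Leaves are locally compact and $\sigma$-compact, and compact subsets of unstable leaves shrink exponentially under $f_{-t}$. By uniqueness in (A2), the bracket and $\tau$ are continuous. Hence, uniformly as $d(x,z)\to0$,

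$$d^u(x,[x,z])\to0,\qquad \tau(x,z)\to0,\qquad \sup_{t\ge0}d(f_t[x,z],f_tz)\to0. \tag{2}$$

**Boxes.** Let $U$ and $V$ be small relatively open neighbourhoods of $p$ in $W^u_{r_0}(p)$ and in $\bigcup_{|\tau|\le r_0}W^s_{r_0}(f_\tau p)$, respectively. The map $(u,v)\mapsto[v,u]$ identifies $U\times V$ with an open set $B\subset M$. Its inverse is $z\mapsto([p,z],[z,p])$, and in these coordinates $[(u,v),(u',v')]=(u',v)$.

We call $B$ a *small box* centred at $p$, and the sets $B_v=U\times\{v\}$ its *plaques*. The plaque through $z$ is $B\cap W^u_{r_0/2}(z)$. A *box* is any image $f_tB$ of a small box, with the transported coordinates and plaques.

Every finite cover by small boxes $B^i$ has a *margin*: a number $r\in(0,r_0/2]$ such that every closed $r$-ball of $M$ lies in some $B^i$. Each $W^u_r(x)$ then lies in a plaque. Consequently, each compact subset of an unstable leaf lies in a plaque of one of the countably many boxes $f_nB^i$.

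Topological mixing enters through the following lemma.

**Lemma 1.** *Given $r>0$ and a small box $B$, there is $T$ such that $f_tW^u_r(x)$ contains a plaque of $B$ for all $x\in M$ and $t\ge T$.*

*Proof.* Choose $\varepsilon>0$ and a nonempty open set $O$ whose $\varepsilon$-neighbourhood lies in $B$. Cover $M$ by finitely many nonempty open sets on which the quantities in (2) are smaller than $\min(\varepsilon,r/2)$. For large $t$, each of these sets contains a point $z$ with $f_tz\in O$. If $x$ is in the same set, then $y=[x,z]$ lies in $W^u_{r/2}(x)$ and $f_ty\in B$. Once $C\lambda^t\le r/2$, the plaque through $f_ty$ pulls back into $W^u_{r/2}(y)\subset W^u_r(x)$. ∎

The next proposition is proved in §4, independently of §3.

**Proposition 2.** *There are $P\in\mathbb R$ and fully supported Radon measures $\nu_x$ on $W^u(x)$ such that:*

* **(L1)** *The measures $\nu_x,\nu_y$ are proportional when $y\in W^u(x)$, and $f_{t*}\nu_x=e^{S_t(x)-Pt}\nu_{f_tx}$.*
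* **(L2)** *In a small box centred at $p$, let $\sigma_v$ be the normalized restriction of $\nu_v$ to $B_v$. As measures on $U$, we have $\sigma_v=e^{\rho(\cdot,v)}\sigma_p$, with $\rho$ bounded and uniformly continuous on $U\times V$.*
* **(L3)** *In each small box, the numbers $\nu_x(B_v)$, for $v\in V$ and $x\in B_v$, are bounded away from $0$ and $\infty$.*

By (L1), the flow carries normalized plaque measures to normalized plaque measures. So, in every box, $v\mapsto\sigma_v$ is continuous in the total variation norm on measures on $U$.

## 3. The rigidity argument

Let $\mathcal C$ be the cone of finite positive measures $m$ on $M$ such that, in every box,

$$m|_B=\int_V\sigma_v\,d\hat m(v)\quad\text{for some finite measure $\hat m$ on }V. \tag{3}$$

Here $\sigma_v$ is placed on $B_v$. Let $K$ be the set of probabilities in $\mathcal C$. It is convex, and $f_{t*}K=K$ by (L1). In §6 we check that $K$ is exactly the set of probabilities with unstable conditionals $\nu$.

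**Proposition 3.** *The set $K$ consists of one measure $\mu$, which is invariant and fully supported. Moreover, $f_{t*}(g\nu_x)\to\mu$ for every $x$ and every probability density $g\in L^1(\nu_x)$.*

*Proof.* **Step 1: limits.** Suppose that $m_n\to m$ weakly and that, in each box, $m_n|_B$ differs by $o(1)$ in norm from some $\int\sigma_v\,d\hat m_n$. Then $m\in\mathcal C$. Indeed, for $h\in C_c(B)$ the function $v\mapsto\sigma_v(h)$ belongs to $C_c(V)$, so any vague limit point of $(\hat m_n)$ gives (3). This has three consequences.

1. The set $K$ is closed, hence compact.
2. If $m\in K$ and $0\le\psi\in C(M)$, every limit point of $(\psi\circ f_{-t})m$ as $t\to\infty$ belongs to $\mathcal C$. Indeed, the oscillation of $\psi\circ f_{-t}$ on the plaques of a given box tends uniformly to zero.
3. If $g\in C_c(W^u(x))$ is a probability density, every limit point of $f_{t*}(g\nu_x)$ belongs to $K$. Indeed, on each plaque of $f_{-t}B$ contained in $W^u(x)$, replace $g$ by its infimum. The total error is $o(1)\,\nu_x(\operatorname{supp}g)$. In particular, $K\ne\emptyset$.

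**Step 2: every $m\in K$ has full support.** By (3), a plaque that meets $\operatorname{supp}m$ is contained in it. Thus, if $x\in\operatorname{supp}m$ and $r$ is a margin, then $f_tW^u_r(f_{-t}x)\subset\operatorname{supp}m$ for all $t$. Lemma 1 gives $\operatorname{supp}m=M$. By compactness of $K$,

$$\min_{m\in K}m(\psi)>0\qquad\text{for every nonzero continuous }\psi\ge0. \tag{4}$$

**Step 3: extreme points.** Let $m$ be extreme in $K$, and let $\psi:M\to[0,1]$ be continuous and nonzero. Let $m'$ be a limit point of $(\psi\circ f_{-t})m$. Step 1, applied to $\psi$ and $1-\psi$, shows that both $m'$ and $m-m'$ lie in $\mathcal C$. By extremality, $m'$ is a multiple of $m$. It is nonzero by (4), because $m_t:=(f_{-t})_*m$ belongs to $K$. Therefore, for every $h\in C(M)$,

$$m(h)=\lim_{t\to\infty}\frac{m(h\cdot\psi\circ f_{-t})}{m(\psi\circ f_{-t})}=\lim_{t\to\infty}\frac{m_t(\psi\cdot h\circ f_t)}{m_t(\psi)}. \tag{5}$$

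**Step 4: the last quotient hardly depends on $m$.** Fix $h\in C(M)$ with $|h|\le1$, and fix $\varepsilon>0$. By (2), there is a small box, centred at some $p$, in which
$$|h(f_t(u,v))-h(f_t(u,p))|\le\varepsilon\qquad\text{for all }t\ge0.$$
Take a nonzero $a\in C_c(U)$ with $0\le a\le1$, and put
$$\alpha_v=\frac{a\,\sigma_v}{\sigma_v(a)},\qquad R_t(v)=\int_U h(f_t(u,v))\,d\alpha_v(u).$$
For $v$ near $p$ we have $\|\alpha_v-\alpha_p\|\le\varepsilon$, and hence $|R_t(v)-R_t(p)|\le2\varepsilon$ for all $t\ge0$. Choose a nonzero $b\in C_c(V)$ supported on such $v$, with $0\le b\le1$. Put $\psi(u,v)=a(u)b(v)$, extended by zero.

By (3) for $m_t$, the last quotient in (5) is an average of $R_t(v)$ over $v\in\operatorname{supp}b$. Thus every extreme $m$ satisfies
$$\limsup_{t\to\infty}|m(h)-R_t(p)|\le2\varepsilon.$$
Since $R_t(p)$ does not depend on $m$, any two extreme points differ by at most $4\varepsilon$ on $h$. As $h$ and $\varepsilon$ are arbitrary, they coincide. By the Krein–Milman theorem, $K=\{\mu\}$.

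The measure $\mu$ is invariant because $K$ is. The convergence assertion follows from Step 1 for $g\in C_c$, and then for $g\in L^1$ by approximation. ∎

Taking $m=\mu$ in (5) shows, incidentally, that $\mu$ is mixing.

## 4. The leaf measures: proof of Proposition 2

A *holonomy* is a homeomorphism $\pi$ between open subsets of unstable leaves, together with a bounded continuous function $\tau$, such that $\pi y\in W^s_{r_0}(f_{\tau(y)}y)$. Examples are $f_T$, the slide $(u,v)\mapsto(u,v')$ in a small box, and $f_T$ followed by a slide. By (A1) and Hölder continuity, the limit

$$\omega_\pi(y)=\lim_{t\to\infty}\big(S_t(\pi y)-S_{t+\tau(y)}(y)\big) \tag{6}$$

is uniform, bounded and continuous. We first construct $P$ and a measure $\theta$ on each unstable leaf such that, for every holonomy,

$$\int g\,d\theta=\int(g\circ\pi)\,e^{P\tau+\omega_\pi}\,d\theta\qquad\text{for }g\in C_c(\operatorname{im}\pi). \tag{7}$$

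**Step 1: counting orbit segments.** A *patch* is a nonempty, open, relatively compact subset of a leaf. For an unstable patch $A$ and a stable patch $D$, put
$$\Gamma(A,D)=\{(y,t)\in A\times[0,\infty):f_ty\in D\}.$$
This set contains pairs with arbitrarily large $t$. To see this, apply Lemma 1 to a very small box centred at $p\in D$. For all large $T$, the set $f_TA$ contains some $v\in V$, and $f_{-\tau(v,p)}v\in D$.

The number of pairs with $t\le n$ is finite and grows at most exponentially. To prove this, we may use finite covers to assume that $A$ and $D$ have leaf diameter at most $r_0$. Take a finite partition of $M$ whose elements keep diameter at most $r_0$ during the time interval $[0,1]$. Suppose that two pairs $(y,t),(y',t')$ with $t,t'\le n$ have the same itinerary at times $0,\dots,n-1$, and that $|t-t'|\le r_0$. Then
$$f_ty\in W^u_{r_0}(f_ty')\cap W^s_{r_0}(f_{t'}y').$$
Uniqueness in (A2), with $x=z=f_ty'$, shows that the pairs coincide. So each itinerary accounts for at most $1+n/r_0$ pairs.

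**Step 2: the choice of patches does not matter.** Let $w:\mathbb R\to(0,\infty)$ have $w(0)=1$ and $\ell$-Lipschitz logarithm. Put
$$Z_w(A,D)=\sum_{(y,t)\in\Gamma(A,D)}w(t)e^{S_t(y)}.$$
We claim that

$$Z_w(A,D)\le c\,\big(1+Z_w(A',D')\big), \tag{8}$$

where $c$ depends only on $\ell$ and the four patches.

First suppose $\overline D\subset D'$. By Lemma 1 and compactness, $A$ is covered by the images of finitely many holonomies $\pi$ with domains in $A'$. For each of them, consider the injective map
$$(\pi y,t)\longmapsto(y,t+\tau(y)).$$
By (A1), it sends pairs of $\Gamma(A,D)$ with large $t$ into $\Gamma(A',D')$. By (6), it changes their weights by a bounded factor. Only finitely many pairs remain, so (8) holds in this case.

Reversing time proves (8) when instead $\overline A\subset A'$. In general, pass through patches $A'',D''$ with $\overline{A''}\subset A'$ and $\overline D\subset D''$.

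**Step 3: Patterson's limit.** Fix patches $A_0,D_0$. By Step 1, the series $\sum_{\Gamma(A_0,D_0)}e^{S_t(y)-qt}$ has a finite abscissa of convergence $q=P$.

To force divergence at $P$, put $w_q(t)=k(t)e^{-qt}$, with $k$ defined as follows. Set $k=1$ for $t\le t_1=0$, and let $\log k$ be continuous with slope $1/n$ on $[t_n,t_{n+1}]$. Choose $t_{n+1}\ge t_n+1$ so large that the terms with $t_n<t\le t_{n+1}$ contribute at least $1$ to $Z_{w_P}(A_0,D_0)$. This is possible because the original series diverges at $P-1/n$.

Then $Z(q):=Z_{w_q}(A_0,D_0)$ is finite for $q>P$ and tends to infinity as $q\downarrow P$. Also, $k(t+\tau)/k(t)\to1$ as $t\to\infty$, uniformly for bounded $\tau$.

Fix a nonzero, continuous, compactly supported function $\beta\ge0$ on one stable leaf, and extend it by zero to $M$. For an unstable leaf $L$ and $g\in C_c(L)$, define
$$\theta(g)=\lim_{q\downarrow P}\frac1{Z(q)}\sum_{y\in L,\ t\ge0}g(y)\,\beta(f_ty)\,w_q(t)\,e^{S_t(y)}.$$
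The limit is taken along one fixed nonprincipal ultrafilter on the sequence $q=P+1/n$. By (8), it is finite, and it is positive when $g\ge0$ is nonzero. So $\theta$ is a fully supported Radon measure on each leaf.

To prove (7), match the term $(\pi y,t)$ on its left with the term $(y,t+\tau(y))$ on its right. As $t\to\infty$ and $q\downarrow P$, uniformly in $y$,
$$\beta(f_t\pi y)-\beta(f_{t+\tau}y)\to0,\qquad
\frac{w_q(t)e^{S_t(\pi y)}}{w_q(t+\tau)e^{S_{t+\tau}(y)}}\to e^{P\tau+\omega_\pi(y)}.$$
Fix patches $A\supset\operatorname{supp}g$ and $D\supset\operatorname{supp}\beta$. Given $\varepsilon>0$, there is therefore $T$ such that, for $q$ near $P$, the matched terms with $t\ge T$ differ in total by at most $\varepsilon Z_{w_q}(A,D)$. The finitely many other terms vanish in the limit, since $Z(q)\to\infty$. By (8), the two sides of (7) differ by at most $c\varepsilon$. This proves (7).

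**Step 4: the measures $\nu_x$.** As in [CR], we multiply by a density depending on the past:
$$d\nu_x(y)=e^{\Delta(x,y)}d\theta(y),\qquad \Delta(x,y)=\int_0^\infty\big(\varphi(f_{-t}y)-\varphi(f_{-t}x)\big)\,dt.$$
We have
$$\Delta(x,z)=\Delta(x,y)+\Delta(y,z),\qquad \Delta(f_tx,f_ty)=\Delta(x,y)+S_t(y)-S_t(x).$$
For $\pi=f_t$, the exponent in (7) is $Pt-S_t(y)$. These identities give (L1).

In a small box, apply (7) to the slide $u\mapsto[v,u]$. It shows that $\nu_v|_{B_v}$, viewed on $U$, equals $e^{F(v,\cdot)}\theta|_U$, where
$$F(v,u)=\Delta(v,[v,u])+P\tau(v,u)+\lim_{t\to\infty}\big(S_t([v,u])-S_{t+\tau(v,u)}(u)\big).$$
By uniform convergence, each of these three terms is continuous on the compact set $\{d(v,u)\le\delta_0\}\subset M^2$. Each is therefore bounded and uniformly continuous. Since $0<\theta(U)<\infty$ and $\nu_x=e^{-\Delta(v,x)}\nu_v$ for $x\in B_v$, both (L2) and (L3) follow. ∎

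## 5. The measure $\mu$ is the equilibrium state

Write $\mathcal B_t(x,\varepsilon)=\{y:d(f_sx,f_sy)\le\varepsilon\text{ for }0\le s\le t\}$. We estimate the measure of these sets.

For each small $r$, (L3) shows that $\nu_x(W^u_r(x))$ is bounded away from $0$ and $\infty$, uniformly in $x$. For the upper bound, use a finite cover by small boxes with margin $r$. For the lower bound, use one whose plaques have $d^u$-diameter at most $r$.

Now fix any finite cover by small boxes and a small margin $r$. Given $x$, choose a box $B$ of the cover containing the closed $r$-ball about $x$. For $t\ge0$, put
$$Q=f_{-t}W^u_r(f_tx),\qquad \widehat Q=\{y\in B:[x,y]\in Q\}.$$
In coordinates, $\widehat Q=Q\times V$. Since $\mu(B)>0$, (3) and (L1)–(L3) give

$$\mu(\widehat Q)\asymp\nu_x(Q)=e^{S_t(x)-Pt}\nu_{f_tx}(W^u_r(f_tx))\asymp e^{S_t(x)-Pt}, \tag{9}$$

with constants independent of $x$ and $t$.

Given $\varepsilon>0$, (2) shows that $\widehat Q\subset\mathcal B_t(x,\varepsilon)$ if the boxes and $r$ are small enough. The sets $\mathcal B_t(x,\varepsilon)$ centred on a $(t,3\varepsilon)$-separated set $E$ are disjoint. Thus (9) gives $\sum_{x\in E}e^{S_t(x)}\le c_\varepsilon e^{Pt}$, and so $P_{\rm top}\le P$.

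Conversely, for a fixed cover and $r$, (2) shows that $\mathcal B_t(x,\varepsilon)\subset\widehat Q$ if $\varepsilon$ is small enough. Take a finite Borel partition $\mathcal P$ whose elements keep diameter at most $\varepsilon$ during the time interval $[0,1]$. The atom at $x$ of $\mathcal P_n=\bigvee_{j=0}^{n-1}f_{-j}\mathcal P$ lies in $\mathcal B_n(x,\varepsilon)$. By (9) and invariance,
$$H_\mu(\mathcal P_n)=-\int\log\mu(\mathcal P_n(x))\,d\mu(x)\ge nP-n\int\varphi\,d\mu-O(1).$$
Hence $h_\mu(f_1)+\int\varphi\,d\mu\ge P\ge P_{\rm top}$. By the variational inequality, $\mu$ is the equilibrium state.

## 6. From boxes to partitions

It remains to translate (3) into the language of the Theorem.

**Lemma 4.** *A probability $m$ belongs to $K$ if and only if it has unstable conditionals $\nu$.*

*Proof.* Let $\zeta$ be the partition of a box $B$ into plaques. Condition (3) says that the conditionals $m^\zeta_x$ are the normalized restrictions of $\nu_x$. If $\xi$ is adapted, then for a.e. $x\in B$,

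$$m_x^\xi\text{ and }m_x^\zeta\text{ have the same normalized restriction to }\xi(x)\cap\zeta(x). \tag{10}$$

Indeed, a leaf contains only countably many plaques of $B$, and only countably many atoms of $\xi$ with nonempty interior. So both normalized restrictions are the conditional measure for $\xi\vee\zeta$.

Suppose $m\in K$. Almost every atom $\xi(x)$ lies in a plaque of one of the countably many boxes $f_nB^i$ from §2. Thus (10) gives (1).

For the converse, it suffices to find adapted partitions $\xi_j$ such that, for a.e. $x$, each compact subset of $W^u(x)$ lies in some $\xi_j(x)$. Then (1) and (10) give (3) in every box.

Choose a finite $\delta$-dense set $\{x_i\}$, with $\delta$ so small that every set of diameter at most $4\delta$ lies in a small box. Since $\sum(n+1)^{-2}<\infty$, for each $x$ Lebesgue-almost every $r\in(\delta,2\delta)$ satisfies

$$\inf_{i,\ n\ge0}(n+1)^2\,|d(f_{-n}x,x_i)-r|>0. \tag{11}$$

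By Fubini's theorem, we can fix $r$ such that (11) holds for $m$-a.e. $x$. Take the finite partition generated by the $r$-balls about the $x_i$. Cut each element along the plaques of a small box containing it, and call the result $\eta$. Put $\xi_j=\bigvee_{n\ge j}f_n\eta$ for $j\ge0$. Then $f_1\xi_j=\xi_{j+1}$ is coarser than $\xi_j$, and the atoms are relatively compact in their leaves.

Let $x$ satisfy (11), and let $Y\subset W^u(x)$ be compact. Exponential contraction gives $f_{-n}Y\subset\eta(f_{-n}x)$ for all large $n$. If $Y$ is a small enough neighbourhood of $x$, this holds for all $n\ge0$. So the $\xi_j$ are adapted and have the required property. ∎

**Proof of the Theorem.** Part (a) follows from Proposition 3, §5 and Lemma 4. In part (b), almost every $m^\xi_x$ has the form $g\nu_x$, so $f_{t*}m^\xi_x\to\mu$ by Proposition 3. Integrating in $x$, dominated convergence gives $f_{t*}m\to\mu$. ∎

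## References

* **[BL]** M. Babillot, F. Ledrappier, Geodesic paths and horocycle flow on abelian covers, in *Lie Groups and Ergodic Theory* (Mumbai, 1996), 1998.
* **[BM]** R. Bowen, B. Marcus, Unique ergodicity for horocycle foliations, *Israel J. Math.* 26 (1977).
* **[BR]** R. Bowen, D. Ruelle, The ergodic theory of Axiom A flows, *Invent. Math.* 29 (1975).
* **[C1]** Y. Coudène, On invariant distributions and mixing, *Ergodic Theory Dynam. Systems* 27 (2007).
* **[C2]** Y. Coudène, A short proof of the unique ergodicity of horocyclic flows, *Contemp. Math.* 485 (2009).
* **[CR]** P. D. Carrasco, F. Rodriguez-Hertz, Rigidity of equilibrium states and unique quasi-ergodicity for horocyclic foliations, arXiv, April 2023.
* **[F]** E. Franco, Flows with unique equilibrium states, *Amer. J. Math.* 99 (1977).
* **[H]** N. Haydn, Canonical product structure of equilibrium states, *Random Comput. Dynam.* 2 (1994).
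* **[LR]** O. Lanford, D. Ruelle, Observables at infinity and states with short range correlations in statistical mechanics, *Comm. Math. Phys.* 13 (1969).
* **[LS]** F. Ledrappier, J.-M. Strelcyn, A proof of the estimation from below in Pesin's entropy formula, *Ergodic Theory Dynam. Systems* 2 (1982).
* **[Mc]** B. Marcus, Unique ergodicity of the horocycle flow: variable negative curvature case, *Israel J. Math.* 21 (1975).
* **[Mg]** G. Margulis, Certain measures associated with U-flows on compact manifolds, *Funct. Anal. Appl.* 4 (1970).
* **[Pa]** S. Patterson, The limit set of a Fuchsian group, *Acta Math.* 136 (1976).
* **[Po]** M. Pollicott, Symbolic dynamics for Smale flows, *Amer. J. Math.* 109 (1987).
* **[PPS]** F. Paulin, M. Pollicott, B. Schapira, *Equilibrium States in Negative Curvature*, Astérisque 373 (2015).
* **[R]** T. Roblin, *Ergodicité et équidistribution en courbure négative*, Mém. Soc. Math. Fr. 95 (2003).
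* **[S]** B. Schapira, On quasi-invariant transverse measures for the horospherical foliation of a negatively curved manifold, *Ergodic Theory Dynam. Systems* 24 (2004).
* **[W]** P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
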